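\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Cohomology of mapping class groups and the abelian moduli space:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be the mapping class group of a surface $\Sigma$ of genus
$g$ with at most one puncture or boundary component, and let
$M=\Hom(H_1(\Sigma),\Uone)$. Andersen and Villemoes showed that
$H^1(\Gamma,L^2(M))$ and $H^1(\Gamma,C^\infty(M))$ vanish for
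$g\geq3$. We prove both statements by one short argument, valid for
$g\geq2$. It uses neither property~(T) nor the Torelli group. The
primitive of a cocycle is constructed by summing a geometric series.
\end{abstract}

\section{Introduction}

A surface $\Sigma$ and a compact Lie group $G$ determine a moduli space
$\Hom(\pi_1(\Sigma),G)/G$ of flat connections. The mapping class group
$\Gamma$ acts on this space, and the functions on it form large
$\Gamma$-modules. Their cohomology in degree zero is the subject of the
ergodicity theorems of Goldman~\cite{Go} and Pickrell and
Xia~\cite{PX}. This paper is about degree one, in the case $G=\Uone$.

Throughout, $\Sigma$ is an oriented surface of genus $g\geq2$ which is
closed, has one puncture, or has one boundary component. We write
$H=H_1(\Sigma;\Z)$, so that the moduli space is the torus
$M=\Hom(H,\Uone)$. We prove the following (Theorem~\ref{thm:main}).

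\begin{maintheorem}
The groups $H^1(\Gamma,L^2(M))$ and $H^1(\Gamma,C^\infty(M))$ are both
zero.
\end{maintheorem}

For $g\geq3$ this is due to Andersen and Villemoes~\cite{AV}, and we
know of no other proof in the literature. They first prove a result on
cocycles with values in arbitrary unitary representations of $\Gamma$.
Together with Johnson's generators of the Torelli group~\cite{Jo} and
the Hochschild--Serre sequence, it reduces the $L^2$ statement to one
about $\Sp(2g,\Z)$. That statement follows from property~(T) for
$\Sp(2g,\Z)$ and the Delorme--Guichardet theorem~\cite{BHV}. A separate
regularity argument then gives the smooth case.

None of these steps is needed here. We regard the values of a cocycle
$u$ as functions on $H$, by taking Fourier coefficients. For a
non-separating curve $\gamma$, we solve the equation
$u(\tau_\gamma)=(1-\tau_\gamma)f_\gamma$ away from the line $\Z\gamma$.
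This is done by inverting $1-P$, where $P$ is the average of two twists
commuting with $\tau_\gamma$. On a suitable quadrant of $H$, the
operator $P$ contracts all Sobolev norms, which is why one argument
covers both modules. The commutation relations show that the $f_\gamma$
patch together, and the braid relation removes the error on the lines
$\Z\gamma$. About the structure of $\Gamma$ we quote only these two
relations, the Humphries generators, and $\Hom(\Gamma,\C)=0$.

Several ingredients are borrowed. The passage to Fourier coefficients
and the use of their decay along infinite twist orbits are as
in~\cite{AV}. Solving a cohomological equation with the help of
commuting transformations is the higher rank trick of Katok and
Spatzier~\cite{KS}. That a spectral gap for a subgroup controls its
centralizer is familiar from Popa's work~\cite{Po}, and inverting $1-P$
for an averaging operator $P$ is a standard way to normalize a cocycle
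(see for instance~\cite{No}). Passing information along chains of
commuting elements is also standard, as in~\cite{Ga}. The fact that two
shears send a quadrant of $\Z^2$ to disjoint parts of itself is used by
Linial and London~\cite{LL} and Lee~\cite{Lee} for Margulis expanders.
Our contribution is to combine these into a direct construction of the
primitive.

Section~\ref{sec:motivation} recalls where the problem comes from.
Sections~\ref{sec:cohomology}--\ref{sec:functions} fix notation and
collect elementary facts on cocycles, twists and Fourier series. The
theorem is proved in Section~\ref{sec:computation}.

\section{Motivation}\label{sec:motivation}

The two modules matter for different reasons. The module $L^2(M)$ is
unitary, so it is a natural test case for property~(T): a non-zero class
in degree one would show that $\Gamma$ lacks this property~\cite{BHV}.
The module $C^\infty(M)$ arises in deformation quantization, where the
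vanishing of its first cohomology is used to prove uniqueness of
$\Gamma$-invariant star products; see~\cite[Section~2]{AV}. The smooth
statement makes no reference to Hilbert spaces, and it is natural to
want a proof of it that does not pass through property~(T).

\section{Group cohomology}\label{sec:cohomology}

Let $V$ be a $\Gamma$-module. A map $u\colon\Gamma\to V$ is a
\emph{cocycle} if $u(\varphi\psi)=u(\varphi)+\varphi u(\psi)$ for all
$\varphi,\psi\in\Gamma$. It is the \emph{coboundary} of $f\in V$ if
$u(\varphi)=(1-\varphi)f$ for all $\varphi$. The group $H^1(\Gamma,V)$
consists of cocycles modulo coboundaries. Expanding both sides of
$u(\varphi\psi)=u(\psi\varphi)$ gives
\begin{equation}\label{eq:commute}
  (1-\psi)\,u(\varphi)=(1-\varphi)\,u(\psi)
  \qquad\text{whenever }\varphi\psi=\psi\varphi .
\end{equation}

\section{Twists and relations}\label{sec:twists}

By a \emph{curve} we mean a non-separating simple closed curve. We
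orient curves as convenient and use the same letter for a curve and its
class in $H$. Two curves are \emph{dual} if they meet transversely in
exactly one point. We quote three standard facts about the Dehn twists
$\tau_\gamma$; see \cite[Chapters~3--5]{FM} or
\cite[Sections~2--5]{Ko}.
\begin{itemize}
\item[(F1)] If $\alpha,\beta$ are disjoint, then
  $\tau_\alpha\tau_\beta=\tau_\beta\tau_\alpha$. If they are dual, then
  $\tau_\alpha\tau_\beta\tau_\alpha=\tau_\beta\tau_\alpha\tau_\beta$.
\item[(F2)] The group $\Gamma$ is generated by the twists in a finite
  set $\mathcal C$ of curves, the Humphries curves. Any two of them are
  disjoint or dual, and each is dual to at least one other.
\item[(F3)] $\Hom(\Gamma,\C)=0$.
\end{itemize}
The last fact is needed only for the constant functions. It holds
because a homomorphism takes the same value $c$ on all the twists
$\tau_\gamma$, which are conjugate, and the two-holed torus relation
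gives $12c=2c$.

\subsection{Action on homology}

Let $i$ be the intersection form on $H$. Twists act by
\[
  \tau_\gamma^n m=m+n\,i(\gamma,m)\,\gamma \qquad (m\in H,\ n\in\Z).
\]
Put $U_\gamma=\{m\in H\mid i(\gamma,m)\neq0\}$. Then $U_\gamma$ is a
union of infinite $\tau_\gamma$-orbits, and $\tau_\gamma$ fixes every
point outside it. A twist in a curve disjoint from $\gamma$ preserves
the function $i(\gamma,\cdot)$ and fixes $\Z\gamma$ pointwise.

Let $x,y$ be dual curves with $i(x,y)=1$. Each $m\in H$ is uniquely
$px+qy+m_0$ with $m_0$ orthogonal to $x$ and $y$; here $p=i(m,y)$ and
$q=i(x,m)$. Define the \emph{quadrant}
\[
  Q(x,y)=\{m\in H\mid p>0,\ q\geq0\}.
\]
It is invariant under the twist in any curve disjoint from $x$ and $y$.

\begin{lemma}\label{lem:cover}
For every curve $\gamma$, the set $H\setminus\Z\gamma$ is covered by
finitely many quadrants $Q(x,y)$ with $x$ and $y$ disjoint from
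$\gamma$.
\end{lemma}

\begin{proof}
The quadrants of $(x,y)$, $(y,-x)$, $(-x,-y)$ and $(-y,x)$ cover
$U_x\cup U_y$. Extend $\gamma=x_1$ to a standard symplectic system of
curves $x_1,y_1,\dots,x_g,y_g$. Let $z$ be a band sum of $x_2$ with a
parallel copy of $\gamma$, chosen disjoint from $\gamma$ and dual to
$y_2$. Its class is $x_2\pm\gamma$. A class orthogonal to all of
$z,x_2,y_2,\dots,x_g,y_g$ lies in $\Z\gamma$. So it suffices to take the
four quadrants of each of the pairs $(z,y_2)$ and $(x_j,y_j)$, $j\geq2$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\alpha,\beta$ be dual and let $m\in U_\alpha\cap U_\beta$. There is
a finite sequence of curves from $\alpha$ to $\beta$ in which
consecutive curves are disjoint and every curve $\gamma$ satisfies
$m\in U_\gamma$.
\end{lemma}

\begin{proof}
Suppose $m\notin\Z\alpha+\Z\beta$. Extend $\alpha,\beta$ to a standard
symplectic system. One of the added curves $\gamma$ has
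$i(\gamma,m)\neq0$, and we take $\alpha,\gamma,\beta$.

Suppose $m\in\Z\alpha+\Z\beta$. As $g\geq2$, we can extend
$\alpha,\beta$ to a chain $\beta',\alpha,\beta,\alpha'$, in which
neighbours are dual and all other pairs are disjoint. Then
$i(\alpha',m)=\pm i(\alpha,m)$ and $i(\beta',m)=\pm i(\beta,m)$, and we
take $\alpha,\alpha',\beta',\beta$.
\end{proof}

\section{Functions on the abelian moduli space}\label{sec:functions}

The characters of the torus $M$ are the functions $\rho\mapsto\rho(m)$
for $m\in H$, and $\Gamma$ permutes them as it permutes $H$. We identify
a function on $M$ with its family of Fourier coefficients
$f\colon H\to\C$. The action becomes $(\varphi f)(m)=f(\varphi^{-1}m)$,
and the constant functions on $M$ become the $f$ supported in $\{0\}$.

Given a norm $|\cdot|$ on $H\otimes\R$, put
\[
  \|f\|_k^2=\sum_{m\in H}(1+|m|)^k\,|f(m)|^2 \qquad (k\geq0).
\]
Then $L^2(M)$ is given by the condition $\|f\|_0<\infty$, and
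$C^\infty(M)$ by the conditions $\|f\|_k<\infty$ for all $k$. These
conditions do not depend on the norm $|\cdot|$.

From now on $V$ is either of these two modules. Its elements are square
summable, so one that is constant on an infinite set vanishes there.
Moreover, $f$ belongs to $V$ as soon as $|f|\leq|f_1|+\dots+|f_n|$
pointwise with $f_1,\dots,f_n\in V$. For $Q\subset H$, let $V_Q$ be the
space of elements of $V$ supported in $Q$. We regard restriction to $Q$
as a map $V\to V_Q$.

\section{Cohomology computation}\label{sec:computation}

Fix a cocycle $u\colon\Gamma\to V$.

\subsection{One twist}

\begin{proposition}\label{prop:one}
For every curve $\gamma$ there is an $f_\gamma\in V$ such that
$u(\tau_\gamma)-(1-\tau_\gamma)f_\gamma$ is supported in $\Z\gamma$.
\end{proposition}

\begin{proof}
Write $\tau=\tau_\gamma$. We first solve $u(\tau)=(1-\tau)f$ on a single
quadrant $Q=Q(x,y)$ with $x,y$ disjoint from $\gamma$. In the
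coordinates $(p,q,m_0)$, the twists $A=\tau_x$ and $B=\tau_y^{-1}$ act
by
\[
  A(p,q,m_0)=(p+q,\,q,\,m_0),\qquad B(p,q,m_0)=(p,\,p+q,\,m_0).
\]
Thus $AQ=\{p>q\geq0\}$ and $BQ=\{q\geq p>0\}$ are disjoint subsets of
$Q$. Choose a norm of the form $|m|=|p|+|q|+|m_0|$. Then
$|Am|\geq|m|$ and $|Bm|\geq|m|$ for $m\in Q$.

Define an operator $P$ on $V_Q$ by
\[
  (Ph)(m)=\tfrac12\bigl(h(Am)+h(Bm)\bigr)\qquad(m\in Q).
\]
The properties of $A$ and $B$ just noted give, for every $k\geq0$,
\[
  \|Ph\|_k^2
  \leq\tfrac12\sum_{m\in Q}(1+|m|)^k\bigl(|h(Am)|^2+|h(Bm)|^2\bigr)
  \leq\tfrac12\|h\|_k^2 .
\]
Hence $1-P$ is invertible on $V_Q$, with inverse $\sum_{n\geq0}P^n$.

The twist $\tau$ preserves $Q$ and commutes with $A$ and $B$, so it
commutes with $P$. Apply~\eqref{eq:commute} to the pairs
$(\tau,A^{-1})$ and $(\tau,B^{-1})$, take the average, and restrict to
$Q$. This gives
\[
  (1-P)\bigl(u(\tau)|_Q\bigr)=(1-\tau)w,
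  \qquad w=\tfrac12\bigl(u(A^{-1})+u(B^{-1})\bigr)\big|_Q .
\]
So $f=(1-P)^{-1}w\in V_Q$ satisfies $u(\tau)=(1-\tau)f$ on $Q$.

Now let $Q_1,\dots,Q_n$ be the quadrants of Lemma~\ref{lem:cover}, with
solutions $f_1,\dots,f_n$. For $m\notin\Z\gamma$ put
$f_\gamma(m)=f_j(m)$, where $j$ is the least index with $m\in Q_j$, and
put $f_\gamma=0$ on $\Z\gamma$. Then $f_\gamma\in V$. Since the $Q_j$
are $\tau$-invariant, the index $j$ is constant along $\tau$-orbits.
Therefore $u(\tau)=(1-\tau)f_\gamma$ outside $\Z\gamma$.
\end{proof}

\subsection{Two twists}

Fix such an $f_\gamma$ for every curve $\gamma$.

\begin{lemma}\label{lem:two}
If $\alpha$ and $\beta$ are disjoint or dual, then $f_\alpha=f_\beta$ on
$U_\alpha\cap U_\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path} we may assume that they are disjoint. Then
$1-\tau_\beta$ kills functions supported in $\Z\alpha$, so
$(1-\tau_\beta)u(\tau_\alpha)=(1-\tau_\beta)(1-\tau_\alpha)f_\alpha$.
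The same holds with $\alpha$ and $\beta$ exchanged.
By~\eqref{eq:commute}, the difference $h=f_\alpha-f_\beta$ satisfies
\[
  (1-\tau_\alpha)(1-\tau_\beta)h=0 .
\]
Thus $(1-\tau_\beta)h$ is constant along $\tau_\alpha$-orbits, and so
vanishes on $U_\alpha$. It follows that $h$ is constant along the
$\tau_\beta$-orbits in $U_\alpha\cap U_\beta$. These are infinite, so
$h$ vanishes there.
\end{proof}

\subsection{Vanishing}

\begin{theorem}\label{thm:main}
For $g\geq2$, and for $V=L^2(M)$ or $V=C^\infty(M)$, we have
$H^1(\Gamma,V)=0$.
\end{theorem}

\begin{proof}
By (F2) and Lemma~\ref{lem:two}, there is a function $f$ on $H$ which
equals $f_\gamma$ on $U_\gamma$ for every $\gamma\in\mathcal C$ and is
zero outside these sets. It lies in $V$ because $\mathcal C$ is finite.
For $\gamma\in\mathcal C$, the function $f-f_\gamma$ vanishes on
$U_\gamma$, so it is fixed by $\tau_\gamma$. After subtracting the
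coboundary of $f$ from $u$, we may therefore assume that
$u(\tau_\gamma)$ is supported in $\Z\gamma$ for every
$\gamma\in\mathcal C$.

Given $\alpha\in\mathcal C$, choose $\beta\in\mathcal C$ dual to it,
oriented so that $i(\alpha,\beta)=1$. Apply $u$ to the braid relation.
Below each term we write a line containing its support:
\[
  \underbrace{u(\tau_\alpha)}_{\Z\alpha}
  +\underbrace{\tau_\alpha u(\tau_\beta)}_{\Z(\alpha+\beta)}
  +\underbrace{\tau_\alpha\tau_\beta u(\tau_\alpha)}_{\Z\beta}
  =\underbrace{u(\tau_\beta)}_{\Z\beta}
  +\underbrace{\tau_\beta u(\tau_\alpha)}_{\Z(\alpha-\beta)}
  +\underbrace{\tau_\beta\tau_\alpha u(\tau_\beta)}_{\Z\alpha}.
\]
The line $\Z(\alpha-\beta)$ occurs once and meets the others only in
$0$. Hence $\tau_\beta u(\tau_\alpha)$ is supported in $\{0\}$, and so
is $u(\tau_\alpha)$. Thus $u$ sends each generator of $\Gamma$ to a
constant function on $M$. It is then a homomorphism $\Gamma\to\C$, and
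vanishes by (F3).
\end{proof}

\begin{remark}
The auxiliary result of~\cite{AV} on unitary representations was not
used above. For completeness we note that it follows from the
centralizer argument of Bridson~\cite[Section~2]{Br}. It says the
following. Let $g\geq3$, let $u$ be a cocycle with values in a unitary
or orthogonal representation of $\Gamma$, let $\tau$ be any Dehn twist,
and let $\pi$ be the orthogonal projection onto the $\tau$-fixed
vectors. Then $s=\pi u(\tau)$ is zero.

Indeed, applying $\pi$ to~\eqref{eq:commute} shows that the centralizer
$Z$ of $\tau$ fixes $s$. So $\varphi\mapsto\langle u(\varphi),s\rangle$
is a homomorphism on $Z$, and it sends $\tau$ to $\|s\|^2$. Cutting
$\Sigma$ along the curve of $\tau$ leaves a component of genus at least
two. Its mapping class group maps to $Z$, has $\tau$ in its image, and
has finite abelianization~\cite[Theorem~5.1]{Ko}. Hence $s=0$.
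\end{remark}

\end{document}
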